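\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cq}{{\mathcal Q}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\ee}{{\mathbf e}}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Local time of a diffusion in a mixing environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

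\begin{abstract}
We study a one-dimensional diffusion whose potential has stationary, polynomially mixing increments and is attracted to a stable L\'evy process. If the potential has no deep narrow wells, then, seen from the bottom of the standard valley, it converges to an infinite valley. The position of the diffusion and its normalized local time, recentered at this bottom, converge to the Gibbs measure of the infinite valley. The same holds for Sinai's walk. This extends Golosov's localization theorem, and the limit theorems for the local time of Gantert--Peres--Shi, Andreoletti--Diel and Diel--Voisin, to environments with no independence or Markov structure. With finite variance, the Doukhan--Massart--Rio condition for the central limit theorem is enough. For bounded increments the threshold is exact: localization holds when the strong mixing coefficients are summable, and it can fail at every non-summable rate, even though Donsker's and Sinai's theorems remain true.
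\end{abstract}

\maketitle

\section{Introduction.}

Let $(V(x),x\in\R)$ be a random c\`adl\`ag function with $V(0)=0$, called the \emph{environment}. Given $V$, let $X$ be the diffusion started at $0$ with generator
$$\frac12e^{V(x)}\frac{d}{dx}\Big(e^{-V(x)}\frac{d}{dx}\Big),$$
and write $\mathcal P_V$ for its law. Its local time $L_X(t,x)$ is the density of its occupation measure up to time $t$, in the version for which $e^{V(x)}L_X(t,x)$ is continuous. We put $L_X^*(t)=\sup_xL_X(t,x)$.

In a recurrent environment there are two levels of localization. The first is due to Sinai \cite{Si} for the discrete walk and to Brox \cite{Br} for the diffusion: at time $t$ the particle is within $o(\log^2t)$ of the bottom of a valley of height $\log t$. Kawazu, Tamura and Tanaka \cite{KTT89} showed that results of this kind depend only on the scaling limit of $V$. The second level was discovered by Golosov \cite{Go}: the distance to the bottom stays \emph{bounded}, and the particle is in equilibrium in an infinite valley. See \cite{KTT92,Ta} for diffusions and \cite{CLL} for the environment seen from the walk. The corresponding limit theorems for the local time were proved by Gantert, Peres and Shi \cite{GPS} for Sinai's walk, by Andreoletti and Diel \cite{AD} for a Brownian environment, and by Diel and Voisin \cite{DV} for a stable L\'evy environment.

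In all these results of the second kind, $V$ has independent increments. The path is split at its minimum, and the two slopes are identified as independent processes conditioned to stay positive. Diel and Voisin observe that the analysis of the diffusion is much more general: independence is needed to understand the environment near the bottom. Parts of fluctuation theory have since been extended to Markov additive processes \cite{Iv}, to Markov walks with a spectral gap \cite{GLL} and to hyperbolic systems \cite{GQX}, and orders of magnitude of persistence probabilities are known for more general stationary increments \cite{AGP}. We know of no theorem of Golosov's type under a mixing condition alone. We prove one here, and we find the point at which it breaks down.

Throughout the paper, $V(k+\cdot)-V(k)$ has the law of $V$ for every $k\in\Z$. Let $\cf_{s,t}$ be the $\sigma$-field generated by the increments of $V$ in $[s,t]$. The strong mixing coefficients are $\mix(0)=1$ and, for $n\ge1$,
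$$\mix(n)=\sup\big\{|\P(A\cap B)-\P(A)\P(B)|:\ A\in\cf_{-\infty,0},\ B\in\cf_{n,\infty}\big\}.$$
Our first two hypotheses are as follows.
\begin{itemize}
\item[(H1)] $\mix(n)=O(n^{-\kappa})$ for some $\kappa>0$.
\item[(H2)] As $n\to\infty$, $V^n=V(n\,\cdot)/a(n)$ converges in law to a two-sided, strictly $\alpha$-stable L\'evy process $Z$ which is not monotone, where $0<\alpha\le2$.
\end{itemize}
Here $a$ is regularly varying with index $1/\alpha$, and we take it continuous and increasing with $a(0)=0$. Convergence is required only in Skorohod's $M_1$ topology, which is weaker than the usual one.

An \emph{$(n,\delta,\eta)$-well} is a triple $r\le s\le t$ with $t-r\le n^{1-\delta}$ such that both $V(r)-V(s)$ and $V(t)-V(s)$ exceed $a(n^{1-\eta})$, and one of them exceeds $a(n)$. It has the depth of an ordinary valley of width $n$, but is much narrower. The third hypothesis says that wells are rare.
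\begin{itemize}
\item[(H3)] For every $\delta\in(0,1)$ there is $\eta\in(0,1)$ such that
$$\sum_{n\in\{1,2,4,8,\dots\}}\P\big([0,n]\text{ contains an $(n,\delta,\eta)$-well}\big)<\infty .$$
\end{itemize}

We now define valleys. For a compact interval $I$, let $v(I)=\inf_IV$ and $\osc I=\sup_IV-v(I)$. The \emph{bottom} $m(I)$ is the leftmost point of $I$ at which $v(I)$ is attained, as a value or as a left limit from within $I$. An interval $I=[p,r]$ with rational ends $p<0<r$ and bottom $m$ is a \emph{standard valley of height $c$} if
\begin{itemize}
\item[(V1)] $V(p)\wedge V(r)>v(I)+c$;
\item[(V2)] $\sup\{V(x)-V(y):\ y\in I,\ x\text{ between $m$ and }y\}<c$;
\item[(V3)] $V(p)>\sup_{[0,m]}V$ if $m>0$, and $V(r)>\sup_{[m,0]}V$ if $m<0$.
\end{itemize}
All standard valleys of height $c$ have the same bottom (see Section \ref{quenched}). We call it $\mathfrak m_c$, and we set $\mathfrak m_c=0$ if there is no such valley. In a stable L\'evy environment this is the point used in \cite{Br,DV}.

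\begin{theo}\label{main}
Assume {\rm(H1)--(H3)}. There is a c\`adl\`ag process $(\tV(x),x\in\R)$, with $\inf\tV=0$ and $\int_\R e^{-\tV}<\infty$ almost surely, which has the following property. Put $\tpi=e^{-\tV}/\int_\R e^{-\tV}$. For each $t$ one can couple $(V,X)$ with $\tV$ so that, in probability as $t\to\infty$,
\begin{gather*}
\sup_{x\in\R}\Big|\frac{L_X(t,\mathfrak m_{\log t}+x)}{t}-\tpi(x)\Big|\longrightarrow0,\\
\big\|\mathcal P_V\big(X(t)-\mathfrak m_{\log t}\in dx\big)-\tpi(x)\,dx\big\|_{TV}\longrightarrow0 .
\end{gather*}
In particular, $L_X^*(t)/t$ converges in law to $1/\int_\R e^{-\tV}$, and the annealed law of $X(t)-\mathfrak m_{\log t}$ converges in total variation to $\E[\tpi(x)]\,dx$.
\end{theo}

The next theorem locates the limit of validity of this result. Let $Q(u)=\inf\{s\ge0:\P(\osc[0,1]>s)\le u\}$.

\begin{theo}\label{sharp}\hspace{0.1cm}
\begin{enumerate}
\item Suppose that $\E V(1)=0$, that
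\begin{equation}\label{dmr}
\sum_{n\ge0}\int_0^{\mix(n)}Q(u)^2\,du<\infty,
\end{equation}
and that $\sigma^2=\lim_n\E[V(n)^2]/n$ is not zero. Then {\rm(H1)--(H3)} hold, and so does the conclusion of Theorem \ref{main}.
\item Let $(u_n)$ be any positive non-increasing sequence with $\sum u_n=\infty$. There is a $1$-Lipschitz environment with $\mix(n)\le u_n$ for all $n\ge1$, satisfying {\rm(H1)} and {\rm(H2)} with $a(n)=\sigma\sqrt n$ and $Z$ a Brownian motion, such that, in probability and for every $K$,
$$L_X^*(t)/t\longrightarrow0\qquad\text{and}\qquad\sup_{x\in\R}\mathcal P_V(|X(t)-x|\le K)\longrightarrow0 .$$
\end{enumerate}
\end{theo}

Condition \eqref{dmr} is the condition of Doukhan, Massart and Rio \cite{DMR} for the functional central limit theorem, and it implies that the limit $\sigma^2$ exists. For bounded increments it reads $\sum\mix(n)<\infty$. The two parts of Theorem \ref{sharp} therefore leave no gap in that case. They also separate the two levels of localization, since Sinai's theorem holds in the environments of part (2).

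When $V$ is constant on each interval $[k,k+1)$, we also consider Sinai's walk $(Y_t)$. It starts at $0$ and steps from $k$ to $k+1$ with probability $1/(1+e^{V(k)-V(k-1)})$, and to $k-1$ otherwise.

\begin{cor}\label{walk}
For such an environment, under {\rm(H1)--(H3)}, the variables $Y_t-\mathfrak m_{\log t}$ are tight. Moreover $\big(t^{-1}\#\{s\le t:Y_s=\mathfrak m_{\log t}+x\}\big)_{x\in\Z}$ converges in law in $\ell^1(\Z)$ to $\big(\frac12\tpi(x-1)+\frac12\tpi(x)\big)_{x\in\Z}$.
\end{cor}

\begin{rem}
Heavy tails are allowed. Suppose that (H1) and (H2) hold. It is enough to check (H3) for small $\delta$. A well in $[0,n]$ lies in one of $O(n^\delta)$ intervals of length $2\lceil n^{1-\delta}\rceil$. If $V$ is a L\'evy process, then the strong Markov property at the end of the descent and Lemma \ref{basic}(1) below bound the probability of a well in one such interval by $Cn^{-\delta}n^{\eta-\delta}$. So (H3) holds with $\eta=\delta/2$. The same argument applies to step environments such that $\P(A\cap B)\le C\P(A)\P(B)$ for $A\in\cf_{-\infty,0}$ and $B\in\cf_{0,\infty}$. In the setting of \cite{DV}, $\tV$ is the pair of conditioned processes found there. In general we have no explicit formula for its law.
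\end{rem}

The main work is to prove that the environment seen from its minimum converges. Without a Markov property there is no splitting. Moreover, a given site is the minimum of $n$ sites with probability of order $1/n$, which may be far below the mixing error $n^{-\kappa}$. We therefore regard the minimum as the winner of a tournament between nested random cells. In each round, the cells can be decoupled with a polynomially small error. The effect of this error on the final winner is measured by a weight, which is a product of two one-sided survival probabilities. We never compute these probabilities. Their product is controlled by the fact that the tournament has exactly one winner, and this is what gives the sharp threshold. The passage from scale to scale is in the spirit of Kesten's construction of the incipient infinite cluster \cite{Ke}, and the Lyapunov inequality in Lemma \ref{oneside} is of the kind used for quasi-stationary distributions \cite{CV}. The treatment of the diffusion in a given valley follows the classical lines of \cite{Br,Go,AD,DV}.

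Section \ref{env} constructs the infinite valley (Theorem \ref{valley}). Section \ref{dif} deals with the diffusion and proves Theorem \ref{main} and Corollary \ref{walk}. Section \ref{thr} proves Theorem \ref{sharp}.

\section{Infinite valley of a mixing process.}\label{env}

We assume (H1)--(H3) in this section. Intervals are compact and non-degenerate. The environment seen from the bottom of $I$ is
$$V_I(x)=V(m(I)+x)-v(I),\qquad x\in\R .$$
The \emph{walls} of $I=[s,t]$ are $V(s)-v(I)$ and $V(t)-v(I)$. Let $\ct_K$ be the set of measurable functions of a path which take values in $[0,1]$ and depend only on its restriction to $[-K,K]$.

\begin{theo}\label{valley}
There is a c\`adl\`ag process $\tV$, with $\inf\tV=0$ and $\tV(x)\ge a(|x|^{1/4})$ for all large $|x|$ almost surely, such that for every interval $I$, every $K>0$ and every bounded continuous function $F$,
\begin{equation}\label{tv}
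\lim_{n\to\infty}\ \sup_{\phi\in\ct_K}\big|\E[\phi(V_{nI})F(V^n)]-\E[\phi(\tV)]\,\E[F(Z)]\big|=0 .
\end{equation}
Moreover,
\begin{equation}\label{envelope}
\lim_{K\to\infty}\limsup_{n\to\infty}\P\big(\exists x\in nI-m(nI):\ |x|>K,\ V_{nI}(x)<a(|x|^{1/4})\big)=0 .
\end{equation}
\end{theo}

\subsection{Preliminary estimates.}

We use the following facts about $Z$, which hold for $-Z$ too (see \cite[Lemma VI.6 and Section VIII.1]{Be}). The point $0$ is regular for both half-lines. Hence, on a given interval, $Z$ has almost surely a unique minimum point, which is interior and is a point of continuity. Let $\ee$ be an independent standard exponential variable. The parts of $Z$ on $[0,\ee]$ before and after the minimum, each viewed from its starting point, are independent. In particular, the walls $\mathsf x,\mathsf y$ of $Z$ on $[0,\ee]$ are independent. Their laws have no atom and have unbounded support. Finally, there are $\rho<1$ and $b_0>0$ such that
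\begin{equation}\label{bingham}
\P(\mathsf x<s)\ge b_0s^{\alpha\rho},\qquad0<s\le1 .
\end{equation}

Below, $C$ denotes a finite constant that may change from line to line. The exponent $\gamma\in(0,\kappa\wedge1]$ depends only on $\kappa$, and is decreased finitely many times up to Lemma \ref{step}.

Let $A\in\cf_{0,\ell}$, and let $A_0,\dots,A_{k-1}$ be its translates by $0,2\ell,\dots,2(k-1)\ell$. Put $s=\P(\bigcup A_i)+k\mix(\ell)$. Then $1-s\le(1-\P(A))^k$, so that
\begin{equation}\label{blocks}
s\le1/2\quad\Longrightarrow\quad\P(A)\le2s/k .
\end{equation}

\begin{lem}\label{basic}
Let $n\ge1$ be an integer.
\begin{enumerate}
\item If $T\ge0$ is a random integer independent of $V$ with $\E T\le n$, then for all $\lambda>0$,
$$\P\big(\osc[0,T]>a(\lambda n)\big)\le C(\lambda^{-1}+n^{-\kappa}).$$
\item If $\xi$ is $\cf_{-\infty,0}$-measurable and $\xi'$ is $\cf_{n,\infty}$-measurable, then
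$$\P\big(|\xi+V(n)+\xi'|\le a(n^{3/4})\big)\le Cn^{-\gamma}.$$
\item Fix $M\ge1$. If $T,T'$ are geometric on $\{1,2,\dots\}$ with means in $[n,Mn]$, and $T,T',V$ are independent, then
$$\P\big(|v([0,T])-v([T,T+T'])|\le a(\sqrt n)\big)\le Cn^{-\gamma}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (H2) and regular variation, there is $\lambda_0$ such that $\P(\osc[0,\ell]>a(\lambda_0\ell))\le1/4$ for all $\ell\ge1$. For $T=n$, apply \eqref{blocks} with $\ell=n$ and the largest $k$ such that $2\lambda_0k\le\lambda$ and $k\mix(n)\le1/4$. (If $k=0$ there is nothing to prove.) In general, apply this case to the length $T\vee n$ and take expectations.

(2) Let $k=\lfloor n^{(\kappa\wedge1)/30}\rfloor$. Cut $[0,n]$ into $k$ blocks of the same integer length $\ell\sim n/k$, alternating with $k+1$ gaps of lengths in $[\sqrt n,2\sqrt n]$. By (1), the gaps contribute at most $(k+1)a(n^{2/3})\le a(n^{3/4})$ to $V(n)$, outside an event of probability $Ck(n^{-1/6}+n^{-\kappa/2})$. Let $\Sigma$ be the sum of $\xi$, $\xi'$ and the increments over the blocks. Since $2a(n^{3/4})\le a(\ell)$ for large $n$, it remains to bound $\P(|\Sigma|\le a(\ell))$.

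Let $\varphi_\ell$ be the characteristic function of $V(\ell)/a(\ell)$. The difference of two independent copies of this variable lies in $[1,2]$ with probability bounded below. So $|\varphi_\ell(u)|\le1-u^2/C$ for $|u|\le1$ and large $\ell$. Esseen's concentration inequality and the covariance inequality for bounded variables give
$$\P(|\Sigma|\le a(\ell))\le C\int_{-1}^1\big|\E e^{iu\Sigma/a(\ell)}\big|du\le C\int_{-1}^1|\varphi_\ell(u)|^kdu+Ckn^{-\kappa/2},$$
and the last integral is $O(k^{-1/2})$.

(3) Let $d=\lceil n^{2/3}\rceil$ and $m=m([0,T+T'])$. We have $\P(T=s,T'=s')\le n^{-2}(1-\frac1{Mn})^{s+s'-2}$, and $m$ depends only on $V$ and $T+T'$. Hence $\P(|m-T|\le d)\le(2d+1)M/n$. If $m<T-d$, then $v([0,T])=v([0,T-d])$. Given $T$ and $T'$, the difference $v([T,T+T'])-v([0,T-d])$ has the form treated in (2), with the block $[T-d,T]$ in the middle. The case $m>T+d$ is symmetric.
\end{proof}

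\subsection{The bottom forgets the macroscopic shape.}

The next proposition gives \eqref{tv} along subsequences, with an unidentified limit.

\begin{prop}\label{soft}
Consider a sequence $n\to\infty$ and functions $\phi_n\in\ct_K$. There are a subsequence and a constant $p$ such that, for every interval $I$ and every bounded continuous $F$,
$$\E[\phi_n(V_{nI})F(V^n)]\longrightarrow p\,\E[F(Z)] .$$
This remains true if the ends of $nI$ are moved by $o(n)$.
\end{prop}

\begin{proof}
Choose a subsequence along which $V^n$ and the variables $\phi_n(V_{nI})$, for $I$ with rational ends, converge jointly in law to $Z$ and some variables $\Phi(I)$. Realize this convergence almost surely. If $Z$ has the same bottom on $I$ and $I'$, then $m(nI)$ and $m(nI')$ eventually lie in the interior of $n(I\cap I')$, and so they coincide. Thus $\Phi(I)$ is a mark attached to a local minimum of $Z$. It makes sense for every fixed interval $I$, the convergence extends to such intervals, and moving their ends by $o(1)$ has no effect. The marked process has stationary increments, because $V$ does. By (H1), its restrictions to intervals at positive distance from each other are independent, and this extends to adjacent intervals by approximation.

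Cut $[0,\ee]$ at the points of an independent Poisson process of rate $\lambda-1>0$. The marked pieces are i.i.d., and their number is geometric with mean $\lambda$. Sum over the rank of the piece that contains the bottom. We find that this piece, the part on its left and the part on its right have the following joint law: take three independent objects, and condition on the bottom being in the middle one. Each of the two outer objects is empty with probability $1/\lambda$, and otherwise has a standard exponential length.

Read each outer part away from the middle piece, and let $O_\lambda^-$ and $O_\lambda^+$ be their portions after their own minima. The conditioning involves the outer parts only through their infima, which are independent of $O^\pm_\lambda$. Hence, given that neither outer part is empty, $\Phi([0,\ee])$ is independent of $(O^-_\lambda,O^+_\lambda)$.

Let $\lambda\to\infty$. The probability that neither outer part is empty tends to $1$. Since $Z$ is continuous at its unique bottom, the minimum points of both outer parts tend to that bottom. So $O_\lambda^\pm$ converge to the two slopes of $Z$ on $[0,\ee]$. Therefore $\Phi([0,\ee])$ is independent of $\ee$ and of $Z$ on $[0,\ee]$. Call its mean $p$. Then $\E[\Phi([0,s])\,|\,Z]=p$ for almost every $s$. By stationarity and the insensitivity to the ends, $\E[\Phi(I)\,|\,Z]=p$ for every $I$.
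\end{proof}

\subsection{The tournament.}

Let $M$ be a power of $2$, to be chosen in Lemma \ref{oneside}. Put $n_j=M^j$ and $a_j=a(n_j)$. Attach i.i.d.\ uniform labels in $[0,1]$ to the integers, independently of $V$. An integer is a \emph{$j$-cut} if its label is at most $1/n_j$. Let $T_N$ be the first positive $N$-cut.

We write $\P_N$ and $\E_N$ when the following notation is in force. Set $I_N=[0,T_N]$. For $j<N$, the $j$-cuts divide $I_N$ into closed cells, and $I_j$ is the \emph{winner}, that is, the leftmost cell with the lowest infimum. The cells $I_j$ are nested and have the same bottom. The walls of $I_j$ are denoted by $x_j$ and $y_j$. A \emph{function of $I_j$} is a $[0,1]$-valued function of its length, of the increments of $V$ in it and of its interior labels, invariant under translation. It is also a function of $I_{j+1}$.

Under $\P_{j+1}$, the number of $j$-cells is geometric with mean $M$. Summing over the rank of the winner and using stationarity, we get, for every non-negative translation invariant $F$,
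\begin{equation}\label{rank}
\E_{j+1}[F(I_j,I_{j+1})]=M\,\E\big[F\big([0,T],[-T^-,T+T^+]\big);\ [0,T]\text{ wins}\big].
\end{equation}
Here $T=T_j$, and $T,T^-,T^+,V$ are independent. Each of $T^\pm$ is $0$ with probability $1/M$, and is otherwise geometric with mean $n_{j+1}$. Accordingly we define
\begin{align*}
\ck_j^+f(y)&=\E\big[f(y+V(T^+));\ y+\textstyle\inf_{[0,T^+]}V\ge0\big],\\
\ck_j^-f(x)&=\E\big[f(x+V(-T^-));\ T^-=0\text{ or }x+\textstyle\inf_{[-T^-,0]}V>0\big].
\end{align*}
Both operators preserve the class of non-negative, non-decreasing functions on $\R_+$.

\begin{lem}\label{step}
If $\Phi$ is a function of $I_j$ and $f^\pm:\R_+\to[0,1]$ are non-decreasing, then
$$\big|\E_{j+1}[\Phi f^-(x_{j+1})f^+(y_{j+1})]-M\,\E_j[\Phi\,\ck_j^-f^-(x_j)\,\ck_j^+f^+(y_j)]\big|\le Cn_j^{-\gamma}.$$
\end{lem}

\begin{proof}
Write $n=n_j$. Since $f^\pm=\int_0^1\ind_{f^\pm>s}\,ds$, we may assume that $f^\pm$ is the indicator of a half-line with endpoint $u^\pm$. Let $x,y$ be the walls of $[0,T]$. By \eqref{rank}, the first term is $M$ times the expectation of $\Phi$ under one constraint on each side. If a side is empty, its constraint depends only on $[0,T]$, and we absorb it in $\Phi$. If $T^+>0$, the right constraint holds when $y>\xi^+$ and fails when $y<\xi^+$, where
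$$\xi^+=V(T)-\min\big(v([T,T+T^+]),\ V(T+T^+)-u^+\big).$$
Define $\xi^-$ in the same way on the left, and put
$$\Gamma(r)=\E[\Phi;\ x>\xi^-+r,\ y>\xi^++r],$$
omitting the condition on an empty side. Let $\Gamma^*(r)$ be the same quantity when, given the cuts, the three pieces are taken from independent copies of $V$.

Let $b=a(n^{1/3})$. After division by $M$, the two terms of the lemma lie in $[\Gamma(b),\Gamma(-b)]$ and in $[\Gamma^*(b),\Gamma^*(-b)]$ respectively. Lemma \ref{basic}(2) and (3) give $\Gamma(-3b)-\Gamma(3b)\le Cn^{-\gamma}$. It is therefore enough to show that
\begin{equation}\label{sandwich}
\Gamma(r+2b)-Cn^{-\gamma}\le\Gamma^*(r)\le\Gamma(r-2b)+Cn^{-\gamma}.
\end{equation}
Let $g=\lfloor n^{1/4}\rfloor$, and neglect the events $1\le T^\pm\le g$. Delete from each outer piece the $g$ units adjacent to $[0,T]$. This changes $\xi^\pm$ by at most the oscillation over the deleted part. By Lemma \ref{basic}(1), the change is at most $b$ outside an event of probability $Cn^{-\gamma}$, in both models.

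It remains to decouple the shortened pieces, given the cuts. Suppose that $(\Psi,y)$, with $0\le\Psi\le1$, and $\xi$ depend on two half-lines at distance $g$. Let $G(s)=\P(\xi<s)$. On the event $\{i\le kG(y)<i+1\}$, the event $\{\xi<y\}$ lies between two events of $\sigma(\xi)$ whose probabilities are in $[i/k,(i+1)/k]$. Summing over $i$ gives
$$\big|\E[\Psi;\ \xi<y]-\E[\Psi G(y)]\big|\le1/k+(k+1)\mix(g).$$
Apply this with $k=\lceil g^{\kappa/2}\rceil$, first on the left and then on the right. This proves \eqref{sandwich}.
\end{proof}

\subsection{Survival on one side.}

From now on $\gamma$ is fixed, and we fix $\delta\in(0,\gamma)$. We cap the heights at level $j$ at
$$z_j=a_{j+\lceil\delta j\rceil},\qquad\text{and put}\qquad\cq_j^\pm f=\ck_j^\pm\big[f(\,\cdot\wedge z_{j+1})\big].$$
Given $N$, define the survival probabilities
$$h_j^\pm=1\quad(j\ge N),\qquad h_j^\pm=\cq_j^\pm h^\pm_{j+1}\quad(j<N),\qquad H^\pm_j=h^\pm_j(a_j).$$
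The functions $h_j^\pm$ are non-decreasing. No constant below depends on $N$. In this subsection we omit the sign $\pm$ and write the proofs for the right side. We put $\cq_{j,l}=\cq_j\cdots\cq_{l-1}$. Fix $\alpha\rho<q<q'<\alpha$, and let
$$W_j(y)=1+(y/a_j)^q,\qquad W'_j(y)=1+(y/a_j)^{q'} .$$

\begin{lem}\label{oneside}
One can choose $M$, $\beta\in[2/M,1]$ and $j_0$ so that, for $j_0\le j\le l$:
\begin{enumerate}
\item $H_j\ge\beta^{l-j}H_l$;
\item $h_j\le CH_jW_j$ and $h_j(a_l)\le CH_l$;
\item if $l\le N$ and $\lambda\ge1$, then
$\cq_{j,l}\big[h_l\ind_{(\lambda a_l,\infty)}\big]\le C\lambda^{q-q'}\big(h_j+2^{j-l}H_jW'_j\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
All statements are for $j$ large. By (H2) and the independence of $\mathsf x$ and $\mathsf y$, for all $\varepsilon,\lambda>0$,
\begin{equation}\label{reach}
\liminf_{j\to\infty}\cq_j\ind_{[\lambda a_{j+1},\infty)}(\varepsilon a_j)\ge\tfrac12\P(\mathsf x<\varepsilon M^{-1/\alpha})\,\P(\mathsf y>\lambda)>0 .
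\end{equation}
Let $\chi_j=\ind_{[a_j,\infty)}$. Taking $\varepsilon=\lambda=1$ and using \eqref{bingham}, we get
\begin{equation}\label{lower}
\cq_j\chi_{j+1}\ge\beta\chi_j,\qquad\beta=b_1M^{-\rho},
\end{equation}
where $b_1\in(0,1)$ does not depend on $M$. Choose $M$ so large that $20M^{-q/\alpha}\le\beta$. In particular $1/M\le\beta/4$. Since $h_{j+1}\ge H_{j+1}\chi_{j+1}$, (1) follows.

Let $\Delta_j=\osc[0,T^+]\wedge z_{j+1}$. For non-decreasing $f\ge0$ we have $\cq_jf(y)\le\E f(y+\Delta_j)$. Since $\delta<\kappa$, Lemma \ref{basic}(1) gives $\P(\Delta_j>a(\lambda n_{j+1}))\le C/\lambda$ for all $\lambda$. By Potter's bounds,
\begin{equation}\label{moment}
\sup_j\E\big[(\Delta_j/a_{j+1})^s\big]<\infty\qquad\text{for every }s\in(0,\alpha) .
\end{equation}
We claim that, for some $0<\varepsilon<\lambda_1$,
\begin{equation}\label{drift}
\cq_jW_{j+1}\le\tfrac\beta2W_j\quad\text{outside }[\varepsilon a_j,\lambda_1a_j],
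\end{equation}
and that the same holds for $W'$. By \eqref{moment}, $\cq_jW_{j+1}(y)\le C+5M^{-q/\alpha}(y/a_j)^q$, which settles the case of large $y/a_j$. Now let $y<\varepsilon a_j$. The event $\{T^+=0\}$ contributes at most $W_j(y)/M$. The event $\{T^+>0,\ \inf_{[0,T^+]}V\ge-\varepsilon a_j\}$ has an arbitrarily small probability when $\varepsilon$ is small and $j$ is large. By \eqref{moment} and H\"older's inequality, it then contributes at most $\beta/4$. This proves \eqref{drift}. The proof for $W'$ is identical.

(2) By \eqref{moment} and \eqref{reach}, we can choose $\lambda_2$ and then $b_2\in(0,1)$ with
$$\cq_j\big[W_{j+1}\ind_{(\lambda_2a_{j+1},\infty)}\big](\lambda_1a_j)\le\beta/2,\qquad H_j\ge b_2\,h_{j+1}(\lambda_2a_{j+1}).$$
Let $A=2/b_2$. We prove $h_j\le AH_jW_j$ by downward induction, the case $j\ge N$ being trivial. For $y>\lambda_1a_j$, the induction step follows from \eqref{drift} and (1). For $y\le\lambda_1a_j$,
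$$h_j(y)\le h_{j+1}(\lambda_2a_{j+1})+\tfrac\beta2AH_{j+1}\le H_j/b_2+AH_j/2=AH_j .$$
The second bound is trivial if $l\ge N$. Otherwise, with independent variables $\Delta_i$,
$$h_j(a_l)\le AH_l\,\E\big[W_l(a_l+\Delta_j+\dots+\Delta_{l-1})\big]\le CH_l,$$
by \eqref{moment} and the geometric growth of $(a_i)$.

(3) On $[\varepsilon a_j,\lambda_1a_j]$, the function $\cq_jW'_{j+1}$ is bounded above, and $\cq_j\chi_{j+1}$ is bounded below by \eqref{reach}. So $\cq_jW'_{j+1}\le\frac\beta2W'_j+C_0\cq_j\chi_{j+1}$ everywhere, for some constant $C_0$. With \eqref{lower}, an induction on $l$ gives
$$\cq_{j,l}W'_l\le(\beta/2)^{l-j}W'_j+2C_0\,\cq_{j,l}\chi_l .$$
By (2), $h_l\ind_{(\lambda a_l,\infty)}\le C\lambda^{q-q'}H_lW'_l$. We conclude by using (1) and $H_l\cq_{j,l}\chi_l\le h_j$.
\end{proof}

\subsection{Summing the errors.}

For a pair $f=(f^-,f^+)$ of functions and a function $\Phi$ of $I_j$, put
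$$\Lambda_j(\Phi,f)=M^{N-j}\,\E_j\big[\Phi\,f^-(x_j\wedge z_j)f^+(y_j\wedge z_j)\big].$$
We write $\cq_jf=(\cq_j^-f^-,\cq_j^+f^+)$. The \emph{weight} of $I_j$ is
$$w_j=M^{N-j}h_j^-(x_j\wedge z_j)\,h_j^+(y_j\wedge z_j),$$
so that $\Lambda_j(\Phi,h_j)=\E_j[\Phi w_j]$ and $w_N=1$. Finally, let $D_j=M^{N-j}H_j^-H_j^+$.

\begin{prop}\label{key}
After increasing $j_0$, there are a constant $D$ and a summable sequence $(\varepsilon_j)$, independent of $N$, with the following properties. For $j_0\le j\le N$ we have $D_j\le D$ and $w_j\le Cn_j^\delta$. For $j_0\le j<N$, every function $\Phi$ of $I_j$ and all non-decreasing $f^\pm$ with $0\le f^\pm\le h_{j+1}^\pm$,
\begin{equation}\label{error}
\big|\Lambda_{j+1}(\Phi,f)-\Lambda_j(\Phi,\cq_jf)\big|\le D\varepsilon_j .
\end{equation}
\end{prop}

\begin{proof}
For large $j$ we have $\P_j(x_j\wedge y_j\ge a_j)\ge b_3$, for some $b_3\in(0,1)$. Put $D=2/b_3$. Note that $D_i\le1$ for $i\ge N$. We assume that $D_i\le D$ for all $i>j$, and we prove \eqref{error} and then $D_j\le D$.

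Let $\eta$ be given by (H3) for the parameter $\delta/3$. We may take $\eta<\delta$. Put $l=j+\lceil\delta j\rceil$ and $l'=l-\lfloor\eta j\rfloor>j$, so that $z_j=a_l$ and $z_{j+1}\le a_{l+2}$. By Lemma \ref{oneside}(1) and (2), the functions $f^\pm(\cdot\wedge z_{j+1})$ and $\cq_j^\pm f^\pm$ are bounded by $CH_l^\pm$. Also $\cq_j^\pm f^\pm\le h^\pm_j\le CH^\pm_{l'}$ on $[0,a_{l'}]$. The induction hypothesis and Lemma \ref{oneside}(1) give
\begin{equation}\label{two}
M^{N-j}H_l^-H_l^+\le DM^{l-j},\qquad M^{N-j}H_l^\mp H_{l'}^\pm\le DM^{l-j}(M\beta)^{l'-l}.
\end{equation}
Here $M^{l-j}\le Mn_j^\delta$ and $M\beta\ge2$. In particular $w_j\le Cn_j^\delta$.

By Lemma \ref{step}, $\Lambda_{j+1}(\Phi,f)$ differs by at most $CDn_j^{\delta-\gamma}$ from
$$M^{N-j}\,\E_j\big[\Phi\,\cq_j^-f^-(x_j)\,\cq_j^+f^+(y_j)\big].$$
This is $\Lambda_j(\Phi,\cq_jf)$ without the caps, and the caps act only on the event $\{x_j\vee y_j>a_l\}$. By Lemma \ref{basic}(1), this event has probability at most $Cn_j^{-\delta}$. By the second bound in \eqref{two}, the part of it where $x_j\wedge y_j\le a_{l'}$ contributes at most $CD2^{-\eta j}$.

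On the remaining part, put $n=n_l$ and note that $n_{l'}\ge n^{1-\eta}$. Either $T_j>n^{1-\delta/3}$, which has probability at most $C\exp(-n_j^{\delta/3})$, or $[0,T_j]$ contains an $(n,\delta/3,\eta)$-well. Let $p_j$ be the probability that $[0,n]$ contains such a well. Then $\sum p_j<\infty$ by (H3). Given $T_j\le n^{1-\delta/3}$, apply \eqref{blocks} with $\ell=T_j\vee n_j$ and $k=\lfloor n/2\ell\rfloor\le Mn_j^\delta$. The conditional probability of a well in $[0,T_j]$ is at most $C(\ell/n)(p_j+n_j^{\delta-\kappa})$. Since $\E\ell\le2n_j$, the first bound in \eqref{two} shows that this part contributes at most $CD(p_j+n_j^{\delta-\kappa})$. We have proved \eqref{error} with
$$\varepsilon_j=C\big(n_j^{\delta-\gamma}+2^{-\eta j}+p_j\big).$$

Finally, sum \eqref{error} over the levels from $j$ to $N-1$, with $\Phi=1$ and the functions $h_i$. Since $\Lambda_N(1,h_N)=1$,
$$b_3D_j\le\E_j[w_j]\le1+D\sum_{i\ge j_0}\varepsilon_i\le2,$$
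provided $j_0$ is large enough. Thus $D_j\le D$.
\end{proof}

Put $r_J=D\sum_{j\ge J}\varepsilon_j$. Summing \eqref{error}, we obtain for $j_0\le J\le N$ and every function $\Phi$ of $I_J$,
\begin{equation}\label{density}
\big|\E_N[\Phi]-\E_J[\Phi w_J]\big|\le r_J .
\end{equation}
By Lemma \ref{oneside}(2), $w_J\le CW_J(x_J)W_J(y_J)$. The next lemma shows that large walls carry little weight.

\begin{lem}\label{ui}
We have $\displaystyle\lim_{\lambda\to\infty}\limsup_{J\to\infty}\sup_{N\ge J}\E_J[w_J;\ x_J\vee y_J>\lambda a_J]=0$.
\end{lem}

\begin{proof}
We treat $y_J$. For large $J$, $\E_J[w_J;y_J>\lambda a_J]=\Lambda_J(1,f)$ with $f=(h_J^-,h_J^+\ind_{(\lambda a_J,\infty)})$. Fix $j\ge j_0$. Use \eqref{error} to go down from level $J$ to level $j$, and then apply Lemma \ref{oneside}(2) and (3). This gives
$$\Lambda_J(1,f)\le r_j+C\lambda^{q-q'}\big(\E_j[w_j]+2^{j-J}W_j(z_j)W_j'(z_j)\big).$$
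Recall that $\E_j[w_j]\le2$. Let $J$, then $\lambda$, then $j$ tend to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{valley}.}

\subsubsection*{Convergence along the cells.}
Let $\phi\in\ct_K$, and let $\Phi$ be $\phi$ evaluated at the environment seen from the common bottom of the cells. Under $\P_J$, the pair $(x_J,y_J)/a_J$ converges in law to $(\mathsf x,\mathsf y)$, whose marginals have no atom. Condition on $T_J$ and apply Proposition \ref{soft} along an arbitrary subsequence, with an arbitrary choice of $\phi$ for each $J$. It follows that
\begin{equation}\label{cov}
\sup_{\phi\in\ct_K}\ \sup_{R}\ \big|\mathrm{Cov}_J\big(\Phi,\ind_R(x_J,y_J)\big)\big|\longrightarrow0,
\end{equation}
where $R$ runs over all products of two intervals.

For fixed $\lambda$, the weight $w_J$ restricted to $\{x_J\vee y_J\le\lambda a_J\}$ is a bounded product of two non-decreasing functions. It is therefore a mixture of indicators $\ind_R$, with total mass bounded uniformly in $J$ and $N$. By \eqref{cov} and Lemma \ref{ui}, $\mathrm{Cov}_J(\Phi,w_J)\to0$, uniformly in $\phi$ and $N\ge J$.

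Let $B_J$ be the event that the bottom is within distance $K$ of an end of $I_J$. Then $\P_J(B_J)\to0$, and so $\E_J[w_J;B_J]\to0$ uniformly in $N$, by Lemma \ref{ui}. Apply \eqref{density} to $1$, $\ind_{B_J}$ and $\Phi\ind_{B_J^c}$, which are functions of $I_J$. We obtain
$$\sup_{N\ge J}\ \sup_{\phi\in\ct_K}\big|\E_N[\phi(V_{I_N})]-\E_J[\phi(V_{I_J})]\big|\xrightarrow[J\to\infty]{}0 .$$
So the laws of $V_{I_N}$ on $[-K,K]$ form a Cauchy sequence in total variation. Their limits are consistent in $K$. They define a c\`adl\`ag process $\tV\ge0$ with $\tV(0)\wedge\tV(0-)=0$.

\subsubsection*{Proof of \eqref{tv}.}
Take any sequence $n\to\infty$ and any $\phi_n\in\ct_K$, and choose $J=J(n)$ with $n\le n_J<Mn$. Pass to a subsequence along which $n_J/n$ converges and Proposition \ref{soft} holds, with limit $p$. Conditioning on $T_J$ shows that $\E_J[\phi_n(V_{I_J})]\to p$. Hence $\E[\phi_n(\tV)]\to p$, and \eqref{tv} follows.

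\subsubsection*{Proof of \eqref{envelope}.}
Let $G_j$ be the event that $|I_{j+1}|\le n_j^2$ and that $V>v(I_j)+a(\sqrt{n_j})$ on $I_{j+1}\setminus I_j$. By \eqref{rank} and Lemma \ref{basic}(3), $\P_{j+1}(G_j^c)\le Cn_j^{-\gamma}$. Since $w_{j+1}\le Cn_j^\delta$, this gives $\E_{j+1}[w_{j+1};G_j^c]\le C\varepsilon_j$. Fix $J\ge j_0$. The indicator $\Phi_j$ of $G_J\cap\dots\cap G_{j-1}$ is a function of $I_j$, so \eqref{error} yields
$$\E_{j+1}[\Phi_{j+1}w_{j+1}]\ge\E_j[\Phi_jw_j]-C\varepsilon_j .$$
Hence $\E_N[\Phi_N]\ge1-Cr_J$. Suppose that $\Phi_N=1$, and take a point of $I_N$ at distance $|x|>n_J^2$ from the bottom. It lies in $I_{j+1}\setminus I_j$ for some $j\ge J$, and then $|x|\le n_j^2$. Thus $V_{I_N}(x)\ge a(|x|^{1/4})$. This proves \eqref{envelope} with $I_N$ in place of $nI$, and also the growth of $\tV$.

To pass to $[0,n]$, choose $N$ with $n\le n_N<Mn$, and fix $\theta>0$. The event $\{n\le T_N\le(1+\theta)n\}$ is independent of $V$, and its probability is bounded below for large $n$. So the estimate just proved remains true conditionally on this event. It transfers to $[0,n]$ as soon as $[0,n]$ and $[0,(1+\theta)n]$ have the same bottom. The probability of this tends to $1$ as $n\to\infty$ and then $\theta\to0$. A general interval $nI$ is handled by stationarity. \qed

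\section{Diffusion in a mixing environment.}\label{dif}

\subsection{Behavior of the diffusion in a given valley.}\label{quenched}

We first check that $\mathfrak m_c$ is well defined. Suppose that two standard valleys $[p,r]$ and $[p',r']$ of height $c$ have bottoms $m<m'$. If $p'<m$ and $m'<r$, then the two infima are equal, and $m'$ is not leftmost. If $p'<m$ and $r\le m'$, then the ascent from $m$ to $r$ contradicts (V2) for $[p',r']$. The case $m\le p'$, $m'<r$ is symmetric. There remains $m\le p'<0<r\le m'$, in which case (V3) gives $V(r)>V(p')>V(r)$.

Almost surely, $Z$ has a standard valley of height $1$. Indeed, let $\mathfrak p<\mathfrak m<\mathfrak q$ be the consecutive $1$-maximum, $1$-minimum and $1$-maximum of $Z$ with $\mathfrak p<0<\mathfrak q$ (see \cite{Ch} and \cite[Section 1]{DV}). The process $Z$ is continuous at its local extrema and takes distinct values there. By scaling, no two of these values differ by exactly $1$. So (V1)--(V3) hold on $[\mathfrak p,\mathfrak q]$, and they persist when the ends are moved slightly inwards to rational points.

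In this subsection we assume only (H2). It implies that $\int e^V$ diverges at both ends of $\R$, so that $X$ is recurrent. Take a sequence $t\to\infty$, put $c=\log t$ and define $n$ by $a(n)=c$. By Skorohod's representation theorem, we may use a copy of $V$ for each $t$ in such a way that $V^n\to Z$ almost surely. Let $I^Z$ be the first standard valley of height $1$ for $Z$, in a fixed enumeration of the rational intervals. Let $I=[p,r]$ be $nI^Z$ with its ends rounded to integers. Almost surely, $Z$ is continuous at $0$ and at the ends and the bottom of $I^Z$. Hence, for large $t$, $I$ is a standard valley of height $c$, and its bottom is $m=\mathfrak m_c=m(nI^Z)$. Put
$$\cz=\int_Ie^{-(V-v(I))},\qquad\pi=\cz^{-1}e^{-(V-v(I))}\ind_{[p,r)} .$$

\begin{prop}\label{equil}
For almost every realization of these environments,
$$\cz\,\sup_x\Big|\frac{L_X(t,x)}t-\pi(x)\Big|\to0\ \text{ in $\mathcal P_V$-probability},\qquad\big\|\mathcal P_V(X(t)\in dx)-\pi(x)dx\big\|_{TV}\to0 .$$
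\end{prop}

\begin{proof}
Add a constant to $V$ so that $v(I)=0$. This does not change $X$. We have $|I|=t^{o(1)}$ and $\sup_IV=O(c)$. Also $\cz=t^{o(1)}$, because $Z$ is continuous at its bottom. Let $S(x)=\int_m^xe^V$ be the scale function. Since (V1)--(V3) are strict for $Z$, there is $\theta\in(0,1)$ such that, for large $t$,
\begin{equation}\label{scale}
|S(p)|\wedge|S(r)|\ge t^{1+\theta},\qquad|S(x)|\le t^{1-\theta}e^{V(x)}\quad(x\in I).
\end{equation}
Let $\tau$ be the hitting time of $m$. If $m>0$, the probability of reaching $p$ before $\tau$ is $S(0)/S(p)$, which tends to $0$ by (V3). The case $m<0$ is symmetric.

The process $S(X)$ is a time-changed Brownian motion, and $e^{V(x)}L_X(\cdot,x)$ is the local time of this Brownian motion at $S(x)$. By the first Ray--Knight theorem, $L_X(\tau,x)\le e^{-V(x)}R_2(|S(x)|)$, where $R_2$ is a squared Bessel process of dimension $2$ started at $0$. By the law of the iterated logarithm, with probability tending to $1$ we have $R_2(u)\le c(1+u)$ for all $u\le|S(p)|\vee|S(r)|$. By \eqref{scale}, both $\sup_xL_X(\tau,x)$ and $\tau$ are then at most $t^{1-\theta+o(1)}$.

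Let $\ell=(1\pm\varepsilon)t/\cz$, and let $\tau_\ell$ be the time at which $e^{V(m)}L_X(\cdot,m)$ reaches $\ell$. By the second Ray--Knight theorem,
$$L_X(\tau_\ell,x)-L_X(\tau,x)=\ell\,e^{-V(x)}R_0(S(x)/\ell),$$
where $R_0$ is a two-sided squared Bessel process of dimension $0$ with $R_0(0)=1$. It is continuous and has compact support. By \eqref{scale}, with probability tending to $1$, $X$ does not reach $p$ or $r$ before $\tau_\ell$. For $x\in I$, either $|S(x)|/\ell\le t^{-\theta/2+o(1)}$ or $e^{-V(x)}\le t^{-\theta/2}$. It follows that, in probability,
$$\sup_{x\in I}e^{-V(x)}|R_0(S(x)/\ell)-1|\to0,\qquad\frac1\cz\int_Ie^{-V(x)}|R_0(S(x)/\ell)-1|\,dx\to0 .$$
Integrating the local time in $x$ gives $\tau_\ell/t\to1\pm\varepsilon$. The first claim follows, since $L_X$ is monotone in time and $\varepsilon$ is arbitrary.

For the second claim we may therefore reflect $X$ at $p$ and $r$. The reflected diffusion is reversible with respect to $\pi$. Denote its expectation by $E_x$ and its transition density with respect to $\pi$ by $k_s$. By \eqref{scale},
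\begin{equation}\label{hit}
\sup_{x\in I}E_x\tau\le2\int_I|S|e^{-V}\le t^{1-\theta+o(1)} .
\end{equation}
Let $u_\lambda$ be the Laplace transform of $k_s$. Integrating $E_xe^{-\lambda\tau}=u_\lambda(x,m)/u_\lambda(m,m)$ against $\pi$ and letting $\lambda\to0$ gives $\int_0^\infty(k_s(m,m)-1)\,ds=E_\pi\tau$. The integrand is non-negative and non-increasing, by the spectral theorem. So
\begin{equation}\label{ltwo}
\|k_s(m,\cdot)-1\|^2_{L^2(\pi)}=k_{2s}(m,m)-1\le E_\pi\tau/(2s).
\end{equation}
We conclude by the strong Markov property at time $\tau$.
\end{proof}

\subsection{Limit law of the local time and of the position.}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the representation above. Since $V^n\to Z$ almost surely, \eqref{tv} holds with $F(Z)$ in place of $F(V^n)$. By density in $L^1$, it then holds for every bounded measurable $F$. Take for $F$ the indicator that $I^Z$ is a given rational interval, and sum over these intervals. We find that the law of $V_I$ converges in total variation to that of $\tV$ on every $[-K,K]$. Summing \eqref{envelope} in the same way shows that it holds for the random interval $I$.

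We can thus couple $V$ and $\tV$ so that, with probability tending to $1$, $V_I=\tV$ on $[-K_t,K_t]\subset I-m$, where $K_t\to\infty$ slowly. The function $e^{-a(|x|^{1/4})}$ is integrable and vanishes at infinity. So \eqref{envelope} shows that, in probability, $\cz-\int e^{-\tV}\to0$ and $\pi(m+\cdot)-\tpi\to0$, both uniformly and in $L^1$. The theorem now follows from Proposition \ref{equil}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{walk}]
The walk has conductance $e^{-V(k)}$ on the edge $\{k,k+1\}$, so it has the same scale function $S$. It reaches $m$ before $p$ or $r$ with probability tending to $1$. By \eqref{scale}, each excursion from $m$ reaches $p$ or $r$ with probability at most $2t^{-1-\theta}$. We may therefore reflect the walk at $p$ and $r$. Its stationary law is then $\bar\pi(x)=\frac12\pi(x-1)+\frac12\pi(x)$, and its mean hitting times of $m$ are still at most $t^{1-\theta+o(1)}$.

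The argument for \eqref{ltwo} applies to the two-step chain on the parity class of $m$. Hence, from any starting point and after any $s\ge t^{1-\theta/2}$ steps, the law of the walk is within $t^{-\theta/5}$ in total variation of $2\bar\pi$ restricted to the appropriate parity class. Consequently the frequency of visits to a site $x$ up to time $t$ differs from $\bar\pi(x)$ by $O(t^{-\theta/10})$ in $L^2$. There are $t^{o(1)}$ sites in $I$. Both claims now follow from the convergence of $\pi(m+\cdot)$ to $\tpi$.
\end{proof}

\section{The mixing threshold.}\label{thr}

\subsection{Proof of Theorem \ref{sharp}(1).}

Since $Q>0$ near $0$, \eqref{dmr} implies $\sum\mix(n)<\infty$. The coefficients are non-increasing, so (H1) holds with $\kappa=1$. The functional central limit theorem of \cite{DMR} applies to $(V(k),k\in\Z)$. Together with $\E[(\osc[0,1])^2]<\infty$, it gives (H2) with $a(n)=\sigma\sqrt n$.

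Let $R(u)=Q(u)\big(1+\#\{k\ge0:2\mix(k)>u\}\big)$. By \eqref{dmr}, $\int_0^1RQ<\infty$, and the covariances of the unit increments of $V$ are absolutely summable. Rio's Fuk--Nagaev inequality \cite[Theorem 6.2, with $r=4$]{Rio} then gives, for all $\ell\ge1$ and $\lambda>0$,
$$\P\Big(\max_{1\le k\le\ell}|V(k)|\ge4\lambda\Big)\le\frac{C\ell^2}{\lambda^4}+\frac{4\ell}\lambda\int_0^1Q(u)\ind_{R(u)>\lambda/4}\,du .$$
If $[0,n]$ contains an $(n,\delta,\eta)$-well, then the oscillation of $V$ exceeds $\sigma\sqrt n$ on one of $O(n^\delta)$ integer intervals of length $\ell=2\lceil n^{1-\delta}\rceil$. Taking $\lambda=\sigma\sqrt n/16$, we bound the probability of this by
$$Cn^{-\delta}+C\sqrt n\int_0^1Q\,\ind_{R>\sigma\sqrt n/64}+Cn\,\P\big(\osc[0,1]>\sigma\sqrt n/4\big).$$
The sum over the powers of $2$ is at most $C\big(1+\int_0^1RQ+\int_0^1Q^2\big)<\infty$. This proves (H3). \qed

\subsection{Proof of Theorem \ref{sharp}(2).}

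We dig flat trenches in a simple random walk. They are too rare to be seen in the scaling limit, but frequent enough to capture the minimum.

\subsubsection*{Construction.}
Replacing $u_n$ by $u_n\wedge n^{-1}$, which is still not summable, we may assume that $u_n\le1/n$. In what follows, $d$ runs over the powers of $2$. By Cauchy condensation and summation by parts, $\sum_dd(u_{3d}-u_{6d})=\infty$. So we can choose numbers $e_d$ with
$$0\le e_d\le d(u_{3d}-u_{6d})/12,\qquad e_d\to0,\qquad\sum_de_d=\infty .$$
For each $k\in\Z$ and each $d$, independently, declare the \emph{trench} $(k,d)$ present with probability $e_d/d^2$. Its profile is $x\mapsto\min(x-k,\,d,\,k+3d-x)^+$, and its \emph{floor} is $[k+d,k+2d]$. Let $-U$ be the maximum of the profiles of the trenches that are present. Since $\sum e_d/d<\infty$, a unit interval is covered by finitely many trenches, and by none with positive probability. Let $(\zeta_k)$ be independent uniform signs, independent of the trenches, and put
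$$\Sigma(x)=\frac1{12}\int_0^x\zeta_{\lceil y\rceil}\ind_{U(y)=0}\,dy,\qquad V(x)=\Sigma(x)+U(x)-U(0).$$
This environment is $1$-Lipschitz and has stationary increments.

The $\sigma$-fields $\cf_{-\infty,0}$ and $\cf_{n,\infty}$ depend on disjoint families of variables, except for the trenches that cover all of $[0,n]$. Hence $\mix(n)\le2\sum_{3d>n}3e_d/d\le u_n$, and (H1) holds. By the ergodic theorem, $\Sigma$ is a simple random walk run with an independent, asymptotically linear clock. So it satisfies Donsker's theorem with some $\sigma>0$. For $\varepsilon>0$, the probability that a trench with $d>\varepsilon\sqrt n$ meets $[0,n]$ is at most $\sum_{d>\varepsilon\sqrt n}(n+3d+1)e_d/d^2$, which tends to $0$. Thus (H2) holds.

\subsubsection*{The bottom lies in a deep trench.}
Fix $K$, and let
$$\Sigma_*=\inf_{[0,n]}\Sigma,\qquad A_n=\Big\{\inf_{[0,n]}(\Sigma+U)\ge\Sigma_*-K\Big\}.$$
We claim that $\P(A_n)\to0$. Suppose instead that $\P(A_n)\ge2\varepsilon$ along a subsequence. Call an integer $k\in[0,n-3d]$ \emph{$d$-low} if $\Sigma(k)\le\Sigma_*+d/4$. A simple random walk seen after its minimum converges to the walk conditioned to stay non-negative \cite{Be93}, whose scaling limit is the three-dimensional Bessel process \cite{Pi}. So there are $b>0$ and $d_0>2K$ with the following property: for each $d\ge d_0$ and all large $n$, there are at least $bd^2$ $d$-low points with probability at least $1-\varepsilon$.

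Take a configuration in $A_n$ and a $d$-low point $k$. On $[k,k+3d]$ we have $\Sigma\le\Sigma_*+d/2$, and therefore $U\ge-K-d/2>-d$. In particular the trench $(k,d)$ is absent. Insert it. Then $\Sigma$ becomes constant on $[k,k+3d]$, and it changes by at most $d/4$ elsewhere. On the new floor, $\Sigma+U$ is now constant and at most $\Sigma_*-3d/4$. It is strictly larger on the rest of $[k,k+3d]$. On the rest of $[0,n]$ it is at least $\Sigma_*-K-d/4>\Sigma_*-3d/4$. So the new bottom of $[0,n]$ is $k+d$, and the new configuration belongs to the event
$$B_{n,d}=\{U(m([0,n]))=-d\}.$$
The point $k$ can be read off from the new configuration, and the insertion multiplies probabilities by at least $e_d/d^2$. Summing over $k$ gives $\P(B_{n,d})\ge\varepsilon be_d$ for large $n$ in the subsequence. For fixed $n$ the events $B_{n,d}$ are disjoint, while $\sum e_d=\infty$. This is a contradiction, and the claim is proved.

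\subsubsection*{Conclusion.}
Outside $A_n$, the bottom $m$ of $[0,n]$ satisfies $U(m)<-K$. With probability tending to $1$, $m$ is at distance more than $\sqrt n$ from the ends, and no trench with $d>\sqrt n$ meets $[0,n]$. Since $\Sigma$ is constant near $m$, the point $m$ is then a local minimum of $U$. So it lies on the floor of a trench of depth $d=-U(m)>K$, and $V=V(m)$ on this whole floor. As $K$ is arbitrary, $\int_0^ne^{-(V-v([0,n]))}\to\infty$ in probability.

By stationarity, the same holds on the dilation by $n$ of any rational interval. In the notation of Section \ref{quenched}, this gives $\cz\to\infty$ in probability. Since $\pi\le1/\cz$, Proposition \ref{equil} yields both assertions. \qed

\end{document}
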